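\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Po}{\mathcal P}
\newcommand{\Hi}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Radial estimates for imaginary-time evolution\\ in the quantization of toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_P$ be a compact toric manifold and $\psi$ a strongly convex function on its moment polytope. Kirwin, Mour\~ao and Nunes evolved the quantum states of $X_P$ by the Hamiltonian flow of $\psi$ in imaginary time $is$. They showed that the states tend to those of the real polarization as $s\to+\infty$, and become exponentially small on negative-definite islands as $s\to-\infty$. We give short direct proofs of both theorems.

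For negative time, we move each Fourier mode a fixed distance along the rays issuing from its weight. This gives a local inequality with explicit constants, and requires no asymptotic analysis and no classification of polarized sections. It also removes the smoothness and nondegeneracy hypotheses of the original theorem. For positive time, the result follows from one rescaling and dominated convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold carrying a Hermitian line bundle $L$ with a unitary connection of curvature $-i\omega$. Geometric quantization assigns to each polarization of $M$ the space of sections of $L$ that are parallel along it \cite{Woodhouse}. One would like to know how these sections change when the polarization moves, and what remains of them when it degenerates.

On a toric manifold $X_P$, with moment map $\mu:X_P\to P$, the question can be studied along the lines of symplectic potentials $g_s=g+s\psi$, where $\psi$ is strongly convex on $P$. Baier, Florentino, Mour\~ao and Nunes \cite{BFMN} proved that, as $s\to+\infty$, the $L^1$-normalized monomial sections tend to delta distributions on the Bohr--Sommerfeld fibers. The version with half-forms and $L^2$ normalization is in \cite{KMN1}. For sufficiently negative $s$ the potential is no longer convex; see \cite{RZ} for the role of this loss of convexity in the Monge--Amp\`ere equation.

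Following the complexifier method of Thiemann \cite{Th}, Kirwin, Mour\~ao and Nunes \cite{KMN} realized this family as the Hamiltonian flow of $\psi$ at time $is$. Their principal results describe its two ends. At the positive end, a coherent state transform $A_s$ converges to an isomorphism onto the real quantization \cite[Theorem 4.3]{KMN}. At the negative end there are ``islands'' on which the Hessian of $g_s$ is negative definite, and for a compact subset $K$ of such an island all polarized sections satisfy
\begin{equation}\label{intro}
\|u\|^2_{L^2(\mu^{-1}(K))}\le Ce^{-\alpha|s|}\,\|u\|^2_{L^2(X_P)},\qquad s\ll0
\end{equation}
\cite[Theorem 5.10]{KMN}. The positive-time theory has since been extended to other Hamiltonians and to mixed polarizations \cite{GMN,MNPW,WY}. We know of no later proof of (\ref{intro}). A proof of a semiclassical version, due to Marinescu, is acknowledged in \cite{KMN} but not given there.

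The proof of (\ref{intro}) in \cite{KMN} first finds a finite basis of sections for the degenerate polarization. It then expands the norm of each basis element on $K$ and on a larger set, using the multidimensional Laplace method for a boundary maximum. For this, $\partial K$ is assumed smooth and the phase is assumed to have a unique nondegenerate maximum on it. The authors remark that these assumptions can be relaxed.

In this paper, we compare the two integrals without evaluating either. Move each point of $K$ a distance $r$ directly away from the lattice point $m$. If the Hessian is at most $-\kappa$ along the way, the squared modulus of the $m$-th Fourier coefficient grows by a factor of at least $e^{\kappa r^2}$, and volume does not decrease. The factor is the same for all $m\in\Z^n$, so Parseval's identity gives (\ref{intro}) with $C=1$ for every compact $K$ in an island. The complete proof consists of Lemma \ref{ray} and Theorems \ref{local} and \ref{decay}.

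Differentiating a monomial section along rays from $m$ is an idea from \cite[Lemma 3.7]{BFMN} and \cite[Theorem 5.8]{KMN}. Enlarging $K$ and separating the weights are also steps of the proof in \cite{KMN}. What we add is the radial shift, which replaces both the basis theorem and the asymptotic expansions.

The positive-time theorem is deduced in \cite{KMN} from two asymptotic results of \cite{KMN1}, one for norms and one for distributions. We prove both at once in Theorem \ref{limit}. The gain here is more modest, since the rescaling is the classical one behind Laplace's approximation. The simplification is that the state at time $1$ supplies a Gaussian majorant on the whole manifold, so that no localization or boundary analysis is needed. None of our proofs uses a result of \cite{KMN} or a convergence theorem of \cite{BFMN,KMN1}.

\section{Preliminaries on toric quantization}\label{prelim}

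In this section, we fix notation and recall the standard description of the K\"ahler quantum spaces. Let
\[
P=\{x\in\R^n:\ \ell_j(x)=\nu_j\cdot x+\lambda_j\ge0,\ j=1,\dots,N\}
\]
be a Delzant polytope, with primitive inward normals $\nu_j$ and interior $\check P$. On the dense open set $\check X_P=\mu^{-1}(\check P)\cong\check P\times\T^n$ we use action-angle coordinates $(x,\theta)$. In integrals, $d\theta$ has total mass one. We write $H_\varphi$ for the Hessian of a function $\varphi$, and inequalities between symmetric matrices are inequalities of quadratic forms.

By the work of Guillemin and Abreu \cite{Gu,Ab}, a toric K\"ahler structure is given by a symplectic potential $g$. This differs from $\frac12\sum_j\ell_j\log\ell_j$ by a smooth function on $P$ and has $H_g>0$ on $\check P$. In the coordinates $(x,\theta)$ the K\"ahler metric is $\operatorname{diag}(H_g,H_g^{-1})$. Fix such a $g$ and a real function $\psi\in C^\infty(P)$, and for $s\in\R$ put
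\[
g_s=g+s\psi,\qquad H_s=H_{g_s},\qquad z_s=\partial_xg_s+i\theta,\qquad dZ_s=dz_s^1\wedge\dots\wedge dz_s^n.
\]
On $\check X_P$, the polarization $\Po_s$ is the common kernel of the forms $dz_s^j$. Whether or not $H_s$ is invertible, it is spanned by
\begin{equation}\label{frame}
\frac{\partial}{\partial x^j}+i\sum_k(H_s)_{jk}\frac{\partial}{\partial\theta_k},\qquad j=1,\dots,n.
\end{equation}
We call $\psi$ \emph{strongly convex} if $H_\psi\ge c>0$ on $P$. In that case $g_s$ is a symplectic potential for every $s\ge0$.

Over $\check X_P$ the prequantum bundle has a unitary frame $\one$ with $\nabla\one=-i\,(x\cdot d\theta)\,\one$. The monomial sections are
\begin{equation}\label{monomial}
\sigma^m_s=e^{\,g_s+(m-x)\cdot\partial_xg_s}\,e^{im\cdot\theta}\,\one,\qquad m\in\Z^n.
\end{equation}
As in \cite{KMN}, there are two global settings.

\medskip\noindent\emph{Without half-forms.} Here $\lambda_j\in\Z$, and the torus action lifts to $L\to X_P$, fixing $\one$. Let $\Hi_s$ be the space of smooth sections of $L$ that are $\Po_s$-polarized. By continuity, it suffices to impose this condition on $\check X_P$. It is classical that the $\sigma_0^m$ with $m\in P\cap\Z^n$ form a basis of the space $\Hi_0$ of holomorphic sections (see \cite[Section 2]{BFMN}).

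\medskip\noindent\emph{With half-forms.} Here $\lambda_j\in\frac12+\Z$, so that $P\cap\Z^n\subset\check P$, and we take $\psi$ strongly convex and $s\ge0$. Following \cite{KMN1}, the phase of the half-form is absorbed into a fixed Hermitian line bundle, leaving the factor $\sqrt{|dZ_s|}$. The quantum space $\widetilde\Hi_s$ has an orthogonal basis of sections, smooth on $X_P$, which together with their pointwise norms are given by
\begin{equation}\label{corrected}
\tilde\sigma^m_s=\sigma^m_s\otimes\sqrt{|dZ_s|},\qquad
|\tilde\sigma^m_s|^2=|\sigma^m_s|^2\sqrt{\det H_s},\qquad m\in P\cap\Z^n.
\end{equation}

To regard these states as distributions, one pairs them with a test section $\tau$ and an $n$-tuple $Y=(Y_1,\dots,Y_n)$ of smooth vector fields on $X_P$:
\begin{equation}\label{pairing}
\big(f\one\otimes\sqrt{|dZ_s|}\big)(\tau,Y)=\int_{\check P\times\T^n}f\,\tau\,|dZ_s(Y)|^{1/2}\,dx\,d\theta.
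\end{equation}
We write $\tau$ in the frame dual to $\one$, so that it is a bounded continuous function on $\check X_P$. With $dX=dx^1\wedge\dots\wedge dx^n$, the quantum space $\widetilde\Hi_\R$ of the real polarization has the basis
\[
\big(\delta^m\otimes\sqrt{|dX|}\big)(\tau,Y)=\int_{\T^n}e^{im\cdot\theta}\,\big(\tau\,|dX(Y)|^{1/2}\big)(m,\theta)\,d\theta,\qquad m\in P\cap\Z^n.
\]

\section{Polarized sections in imaginary time}

\subsection{The radial equation}

\begin{lemma}\label{ray}
Let $s\in\R$ and let $U\subset\check P$ be open. A smooth section $f\one$ over $\mu^{-1}(U)$ is $\Po_s$-polarized if and only if its Fourier coefficients $f_m(x)=\int_{\T^n}fe^{-im\cdot\theta}d\theta$ satisfy
\begin{equation}\label{ode}
\partial_xf_m=f_m\,H_s(x)(m-x),\qquad m\in\Z^n.
\end{equation}
In that case, for any unit vector $\xi\in\R^n$, the function $F(t)=|f_m(m+t\xi)|^2$ satisfies
\begin{equation}\label{radial}
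F'(t)=-2t\,\big(\xi\cdot H_s(m+t\xi)\,\xi\big)\,F(t)\qquad\text{whenever }m+t\xi\in U.
\end{equation}
\end{lemma}

\begin{proof}
Covariant constancy along the fields (\ref{frame}) reads $\partial_xf+H_s(i\partial_\theta f+xf)=0$. Its Fourier coefficients are the equations (\ref{ode}), and (\ref{radial}) follows by the chain rule.
\end{proof}

\subsection{The lifted flow}

A function $\varphi(x)$ has Hamiltonian vector field $X_\varphi=-\partial_x\varphi\cdot\partial_\theta$ and prequantum operator $\hat\varphi=i\nabla_{X_\varphi}+\varphi$. On sections of weight $m$, that is, of the form $f_m(x)e^{im\cdot\theta}\one$, this operator is multiplication by $\varphi+(m-x)\cdot\partial_x\varphi$. Also $X_\psi z_0=-i\partial_x\psi$ and $X_\psi^2z_0=0$. Summing the exponential series, we get
\begin{equation}\label{flow}
e^{isX_\psi}z_0=z_s,\qquad e^{is\mathcal L_{X_\psi}}dZ_0=dZ_s,\qquad e^{s\hat\psi}\sigma^m_0=\sigma^m_s.
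\end{equation}
Thus the flow at time $is$ takes $\Po_0$ to $\Po_s$, and its lift $e^{s\hat\psi}\otimes e^{is\mathcal L_{X_\psi}}$ takes $\tilde\sigma_0^m$ to $\tilde\sigma_s^m$. The same computation gives the basis theorem \cite[Theorem 5.7]{KMN}, which we shall need only for the pointwise bound in Corollary \ref{pointwise}.

\begin{proposition}\label{basis}
For every $s\in\R$, the sections $\sigma^m_s$ with $m\in P\cap\Z^n$ form a basis of $\Hi_s$.
\end{proposition}

\begin{proof}
On weight $m$, the operator $e^{s\hat\psi}$ is multiplication by a smooth positive function on $X_P$, whose logarithm has gradient $sH_\psi(x)(m-x)$. By (\ref{ode}), it maps the weight-$m$ subspace of $\Hi_0$ bijectively onto that of $\Hi_s$. The weight components of an element of $\Hi_s$ are obtained by averaging over the torus, so they again lie in $\Hi_s$. The claim now follows from the case $s=0$.
\end{proof}

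\section{Approaching the real polarization}

In this section, $\psi$ is strongly convex and half-forms are included. The transform of \cite{KMN} is
\[
A_s=\big(e^{s\hat\psi}\otimes e^{is\mathcal L_{X_\psi}}\big)\circ e^{-s\hat\psi_\R}:\ \widetilde\Hi_0\to\widetilde\Hi_s,
\qquad\text{where }\ \hat\psi_\R\,\tilde\sigma_0^m=\psi(m)\,\tilde\sigma_0^m.
\]
By (\ref{flow}), $A_s\tilde\sigma^m_0=e^{-s\psi(m)}\tilde\sigma^m_s$.

\begin{theorem}\label{limit}
For every $m\in P\cap\Z^n$, as $s\to+\infty$,
\[
\|A_s\tilde\sigma^m_0\|\to\pi^{n/4}e^{g(m)},\qquad
A_s\tilde\sigma^m_0\to A_\infty\tilde\sigma^m_0:=(2\pi)^{n/2}e^{g(m)}\,\delta^m\otimes\sqrt{|dX|},
\]
where the second limit is distributional. Hence the orthonormal basis $\{\tilde\sigma^m_s/\|\tilde\sigma^m_s\|\}$ tends to the basis $\{2^{n/2}\pi^{n/4}\delta^m\otimes\sqrt{|dX|}\}$ of $\widetilde\Hi_\R$, and in these bases $A_s\to A_\infty$ in $GL(\#(P\cap\Z^n),\C)$.
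\end{theorem}

\begin{proof}
Write $|\sigma^m_s|=e^{g_s(m)-b_s}$. Then $b_s(m)=0$ and $\partial_xb_s=H_s(x)(x-m)$, so
\begin{equation}\label{bs}
b_s(m+w)=\int_0^1t\,w\cdot H_s(m+tw)\,w\,dt.
\end{equation}
Substituting $x=m+v/\sqrt s$ in (\ref{corrected}) and (\ref{pairing}) gives
\begin{align}
e^{-2g(m)}\|A_s\tilde\sigma^m_0\|^2&=\int e^{-2b_s}\sqrt{\det(H_s/s)}\,dv,\label{I1}\\
e^{-g(m)}(A_s\tilde\sigma^m_0)(\tau,Y)&=\iint e^{-b_s}\,e^{im\cdot\theta}\,\tau\,|s^{-n}dZ_s(Y)|^{1/2}\,dv\,d\theta.\label{I2}
\end{align}
Here $v$ ranges over $\sqrt s\,(\check P-m)$, which increases to $\R^n$. Put $Q=H_\psi(m)$. For fixed $(v,\theta)$ we have $H_s/s\to Q$ and $s^{-n}dZ_s\to(\det Q)\,dX$, and $b_s\to\frac12v\cdot Qv$ by (\ref{bs}). Since
\[
\int_{\R^n}e^{-\frac p2v\cdot Qv}\sqrt{\det Q}\,dv=(2\pi/p)^{n/2},\qquad p=1,2,
\]
both limits follow once the integrands are dominated.

Let $s\ge2$. Then $0<H_s/s\le H_1$, and (\ref{bs}) with $H_s\ge H_1+(s-1)c$ gives $b_s\ge b_1+c|v|^2/4$. If $Y_k$ has components $(a_k,a_k')$ in the coordinates $(x,\theta)$, then $s^{-n}dZ_s(Y)$ is the determinant with columns $(H_sa_k+ia'_k)/s$. As $H_1^{-1/2}(H_s/s)H_1^{-1/2}$ has norm at most one,
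\[
\big|H_1^{-1/2}(H_sa_k+ia_k')/s\big|\le|H_1^{1/2}a_k|+|H_1^{-1/2}a_k'|.
\]
The right side is at most twice the length of $Y_k$ in the K\"ahler metric of $g_1$, so it is bounded. Therefore $|s^{-n}dZ_s(Y)|\le C_Y\sqrt{\det H_1}$. Up to constants, the integrands of (\ref{I1}) and (\ref{I2}) are thus bounded in modulus by
\[
|\tilde\sigma^m_1|^2\,e^{-c|v|^2/2}\qquad\text{and}\qquad|\tilde\sigma^m_1|\,e^{-c|v|^2/4}.
\]
Since $X_P$ is compact, $|\tilde\sigma^m_1|$ is bounded, and dominated convergence applies.

Dividing the second limit by the first gives the limit of the bases. In these bases $A_s$ is diagonal, with entries $\|A_s\tilde\sigma_0^m\|/\|\tilde\sigma_0^m\|$. They tend to $\pi^{n/4}e^{g(m)}/\|\tilde\sigma_0^m\|\neq0$, the entries of $A_\infty$.
\end{proof}

\begin{remark}
This is \cite[Theorem 4.3]{KMN}, together with the two results of \cite{KMN1} on which it rests. The factor $2^{n/2}\pi^{n/4}$ in the basis of $\widetilde\Hi_\R$ is omitted from the identification made in \cite{KMN}, but is needed for the matrix limit to agree with the distributional one. The first limit can also be written $\|e^{-g_s(m)}\tilde\sigma_s^m\|\to\pi^{n/4}$. This is the asymptotic unitarity of the transform starting at the vertical polarization of $T^*\T^n$ \cite[Theorem 4.6]{KMN}.
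\end{remark}

\section{Decay on negative-definite islands}

In this section, as in \cite[Section 5.2]{KMN}, there are no half-forms. The function $\psi\in C^\infty(P)$ need not be convex. For a compact set $K\subset\check P$, write $\|u\|_K$ for the $L^2$-norm of $u$ on $\mu^{-1}(K)$, and put $K_r=\{x\in\R^n:\operatorname{dist}(x,K)\le r\}$, with the Euclidean distance.

\subsection{The radial shift}

\begin{theorem}\label{local}
Let $K$ be compact and let $r,\kappa>0$. Suppose that $K_r\subset\check P$ and that $H_s\le-\kappa$ on $K_r$. Then every $\Po_s$-polarized section $u$ defined near $\mu^{-1}(K_r)$ satisfies
\[
\|u\|_K^2\le e^{-\kappa r^2}\,\|u\|_{K_r}^2.
\]
\end{theorem}

\begin{proof}
Write $u=f\one$. Fix $m\in\Z^n$ and a unit vector $\xi$, and let $F(t)=|f_m(m+t\xi)|^2$. Let $I$ and $I_r$ be the sets of $t\ge0$ for which $m+t\xi$ lies in $K$ and in $K_r$, respectively. By (\ref{radial}), $e^{-\kappa t^2}F(t)$ is nondecreasing on every interval in $I_r$. If $t\in I$, then $[t,t+r]\subset I_r$, and since $(t+r)^2-t^2\ge r^2$ we get $F(t)\le e^{-\kappa r^2}F(t+r)$. Hence
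\[
\int_IF(t)\,t^{n-1}dt\ \le\ e^{-\kappa r^2}\int_IF(t+r)\,(t+r)^{n-1}dt\ \le\ e^{-\kappa r^2}\int_{I_r}F(t)\,t^{n-1}dt.
\]
Integrating over $\xi\in S^{n-1}$ gives $\int_K|f_m|^2dx\le e^{-\kappa r^2}\int_{K_r}|f_m|^2dx$. Now sum over $m\in\Z^n$ and apply Parseval's identity.
\end{proof}

\subsection{Exponential decay of quantum states}

The \emph{negative-definite islands} at time $s$ are the components of the set where $H_s<0$. They lie in $\check P$, since $\operatorname{tr}H_s=\frac12\sum_j|\nu_j|^2/\ell_j+O(1)$ tends to $+\infty$ at $\partial P$. The next statement therefore contains \cite[Theorem 5.10]{KMN}.

\begin{theorem}\label{decay}
Let $s_0<0$, and let $K\subset\check P$ be any compact set on which $H_{s_0}$ is negative definite. Then there is $\alpha>0$ such that
\[
\|u\|_K^2\le e^{-\alpha|s|}\,\|u\|^2_{L^2(X_P)}\qquad\text{for all }s\le s_0\text{ and all }u\in\Hi_s.
\]
One may take $\alpha=\kappa r^2/|s_0|$ for any $r,\kappa>0$ such that $K_r\subset\check P$ and $H_{s_0}\le-\kappa$ on $K_r$.
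\end{theorem}

\begin{proof}
Such $r$ and $\kappa$ exist by compactness. Since $s/s_0\ge1$ and $H_0>0$, on $K_r$ we have
\[
H_s=\frac s{s_0}H_{s_0}-\Big(\frac s{s_0}-1\Big)H_0\le-\frac s{s_0}\,\kappa.
\]
Apply Theorem \ref{local} with $\kappa s/s_0$ in place of $\kappa$.
\end{proof}

We end with pointwise norms. Equation (\ref{radial}) shows at once that $|\sigma_s^m|$ increases strictly along each ray from $m$ for as long as the ray stays in a negative-definite island. This is the monotonicity of \cite[Theorem 5.8]{KMN}. There is also a uniform bound for all states.

\begin{corollary}\label{pointwise}
With $K$, $s_0$ and $\alpha=\kappa r^2/|s_0|$ as in Theorem \ref{decay}, there is $C>0$ such that
\[
\sup_{\mu^{-1}(K)}|u|^2\le C\,|s|^ne^{-\alpha|s|/4}\,\|u\|^2_{L^2(X_P)}\qquad\text{for all }s\le s_0\text{ and all }u\in\Hi_s.
\]
\end{corollary}

\begin{proof}
By Proposition \ref{basis}, only the finitely many weights $m\in P\cap\Z^n$ occur in $u=f\one$, and each $f_m$ that is not identically zero has no zeros in $\check P$. For these, (\ref{ode}) gives $\big|\partial_x\log|f_m|\big|\le C_1|s|$ on $K_r$. Let $x\in K$, and let $B\subset K_{r/2}$ be the ball of radius $rs_0/(2s)$ about $x$. On $B$, the function $|f_m|$ varies by a factor bounded independently of $s$, $x$ and $u$, so $|f_m(x)|^2\le C_2|s|^n\int_B|f_m|^2$. By Cauchy--Schwarz and Parseval, $|u(x,\theta)|^2\le C|s|^n\|u\|^2_{K_{r/2}}$. It remains to apply Theorem \ref{local} to $K_{r/2}$, with radius $r/2$ and constant $\kappa s/s_0$.
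\end{proof}

\end{document}
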